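# Quasicontinuity of Newtonian functions on noncomplete metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the question whether all functions in the Newtonian space $N^{1,p}$, $1\le p<\infty$, are quasicontinuous on every metric measure space. The answer is no, even on a set of full Lebesgue measure in a rectangle. It is also no on an Ahlfors regular space supporting a 1-Poincaré inequality. The answer is yes, and continuous functions are dense, whenever the space is a Borel subset of its completion. The proof uses Borel determinacy and applies to all quasi-Banach function spaces with absolutely continuous quasinorm. In ZFC, "Borel" cannot be replaced by "Suslin".

## 1. Introduction

Throughout, $(\mathcal P,d)$ is a metric space and $\mu$ is the completion of a Borel measure giving each ball finite positive mass. In particular, $\mathcal P$ is separable. We write $X$ for a quasi-Banach function lattice on $\mathcal P$, $N^1X$ for the Newtonian space based on it, and $C_X$ for the Sobolev capacity. Definitions are given in Section 2.

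The question whether all functions in $N^{1,p}=N^1L^p$ are quasicontinuous goes back to Shanmugalingam [18]. Björn–Björn–Shanmugalingam [4] proved that they are on complete doubling spaces with a Poincaré inequality. The strongest earlier result is due to Eriksson-Bique–Poggi-Corradini [7, Theorem 1.3], who obtained quasicontinuity and density of continuous functions on all locally complete spaces. Noncomplete spaces with a Poincaré inequality were studied by Björn–Björn [1].

Björn–Björn–Malý [3] record the general question as open. They compare the following properties, whose labels we keep.

- **(A)** All functions in $N^1X$ are quasicontinuous.
- **(B)** The capacity $C_X$ is outer.
- **(C)** The capacity $C_X$ is quasiouter.
- **(D)** Weak quasicontinuity implies quasicontinuity.
- **(E)** Sets of zero capacity have open neighbourhoods of arbitrarily small capacity.
- **(F)** Each function in $N^1X$ agrees q.e. with a quasicontinuous function.
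- **(G)** All functions in $N^1X$ are weakly quasicontinuous.

By [3, Theorem 1.2],

$$\text{(A)}\Rightarrow\text{(B)}\Rightarrow\text{(C)}\Rightarrow\text{(D)}\Rightarrow\text{(E)},\qquad \text{(A)}\Rightarrow\text{(F)}\Rightarrow\text{(G)},\qquad \text{(D) and (G)}\Rightarrow\text{(A)}. \tag{1.1}$$

They also show that all seven properties can fail for $X=L^\infty$. Our first result shows that this happens for $L^p$ as well.

**Theorem 1.1.** *There is a set $\mathcal P$ of full Lebesgue measure in $[0,1]\times[0,2]$, with the Euclidean metric and Lebesgue measure, on which (A)–(G) all fail for every Banach function space $X$. In particular, they fail for $X=L^p$, $1\le p\le\infty$.*

*Under the axiom of constructibility, $\mathcal P$ can be chosen to be a Suslin (analytic) set.*

Our main result is that no such example is Borel.

**Theorem 1.2.** *Assume that $\mathcal P$ is a Borel subset of its completion, that $X$ has absolutely continuous quasinorm, and that every point lies in a ball $B$ with $\chi_B\in X$. Then (A)–(G) hold, and continuous functions are dense in $N^1X$.*

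*In particular, this is true for $N^{1,p}(\mathcal P)$, $1\le p<\infty$.*

The assumption on $\mathcal P$ covers all locally complete spaces, all $\sigma$-compact spaces and all Borel subsets of $\mathbf R^n$. For general $X$, the earlier result of Malý [13] (see [3, Corollary 1.7]) requires local compactness and has the density of continuous functions as a hypothesis.

None of the three assumptions can be omitted. For those on $X$, see [3, Theorem 1.1 and Example 7.2(a)]. By Theorem 1.1, if ZFC is consistent, then it does not prove Theorem 1.2 even for Suslin subsets of the plane.

The usual geometric conditions are no substitute for the Borel assumption.

**Theorem 1.3.** *There is a set $\mathcal P\subset[0,1]^3$, carrying an Ahlfors 3-regular measure that supports a 1-Poincaré inequality, such that the following is true for $X=L^p$ and every $1\le p\le\infty$. Lipschitz functions are dense in $N^{1,p}(\mathcal P)$, and (F) and (G) hold, but (A)–(E) fail.*

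The last theorem answers the two questions at the beginning of [3, Remark 1.3]. It also supplies the density statement in Theorem 1.2.

**Theorem 1.4.** *Let $\mathcal P$ and $X$ be arbitrary.*

(a) *Properties (D) and (E) are equivalent. Hence (A) holds if and only if (E) and (G) hold.*

(b) *If $X$ has absolutely continuous quasinorm and (A) holds, then continuous functions are dense in $N^1X$.*

**Remark 1.5.** Some further questions from [3] are answered as well. By Theorem 1.3, (F) does not imply (E) for Banach function spaces, nor for $L^\infty$. Density of continuous functions does not imply (E) for these spaces either.

Since $L^p$, $p<\infty$, has the Vitali–Carathéodory property, Theorem 1.1 shows that the assumptions on $\mathcal P$ in [3, Theorem 1.5] cannot be dropped. For $L^\infty$ they can, by Björn–Björn [2]. That note also shows that (A), (F) and (G) may fail for $L^\infty$ in the presence of the Vitali–Carathéodory property.

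Section 2 contains preliminaries, and Theorem 1.4 is proved in Section 3. In Section 4 we use an infinite game to show that the upper gradient inequality on a Borel set can be tested on its compact subsets. Theorem 1.2 is deduced from this in Section 5. The examples for Theorems 1.1 and 1.3 are in Sections 6 and 7.

## 2. Function lattices and Newtonian spaces

We follow the conventions of [3, Section 2]. Functions are defined everywhere. The quasinorm of $X$ is continuous, monotone with respect to a.e. inequality, and has a constant $c\ge1$ in the triangle inequality. It satisfies

$$\Big\|\sum_{n\ge1}f_n\Big\|_X\le\sum_{n\ge1}c^n\|f_n\|_X\quad\text{for } f_n\ge0. \tag{2.1}$$

Banach function spaces occur only when $\mu(\mathcal P)<\infty$. All we need about them is that $1\in X$ and $\|f\|_{L^1}\le c_X\|f\|_X$.

The quasinorm is *absolutely continuous* (AC) if $\|f\chi_{E_n}\|_X\to0$ whenever $f\in X$ and the measurable sets $E_n$ decrease to a null set. Dominated convergence then holds in $X$. Indeed, if $|f_n|\le f\in X$ and $f_n\to0$ a.e., then $|f_n|\le\varepsilon f+f\chi_{E_n}$ with $E_n=\{\sup_{m\ge n}|f_m|>\varepsilon f\}$. In particular, $\|f\chi_E\|_X\to0$ as $\mu(E)\to0$.

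A *path* is a rectifiable continuous map from a compact interval. A *curve* is a nonconstant path, parametrized by arc length on $[0,l_\gamma]$. A Borel function $g\ge0$ is an *upper gradient* of $u$ if

$$|u(\gamma(0))-u(\gamma(l_\gamma))|\le\int_\gamma g\,ds$$

for all curves $\gamma$. The left-hand side is read as $\infty$ if either value is infinite. We put

$$\|u\|_{N^1X}=\|u\|_X+\inf_g\|g\|_X,\qquad C_X(E)=\inf\{\|u\|_{N^1X}:u\ge1\text{ on }E\}.$$

The space $N^1X$ is complete, and two of its functions that agree a.e. agree q.e., that is, outside a set of zero capacity. The infimum above is unchanged if weak upper gradients are allowed. Moreover,

$$C_X\Big(\bigcup_{j\ge1}E_j\Big)\le\sum_{j\ge1}c^jC_X(E_j). \tag{2.2}$$

These facts are from Malý [12]. We also use the product rule [13, Theorem A.1].

The capacity is *outer* if $C_X(E)$ is the infimum of $C_X(G)$ over open $G\supset E$. It is *quasiouter* if this holds up to a fixed factor. A function is *weakly quasicontinuous* if its restriction to the complement of a set of arbitrarily small capacity is finite and continuous. It is *quasicontinuous* if these sets can be taken open.

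We use the Arzelà–Ascoli theorem together with the following standard fact (see [7, Section 2]). If $\rho\ge0$ is lower semicontinuous, then $\gamma\mapsto\int_\gamma\rho\,ds$ is lower semicontinuous under uniform convergence of $L$-Lipschitz paths on $[0,1]$.

**Lemma 2.1.** *Let $A\subset\mathcal P$. Suppose that for each $x\in\overline A$, the value $u(x)$ is finite and $u(x_m)\to u(x)$ whenever $A\ni x_m\to x$. Then $u|_{\overline A}$ is continuous.*

*Proof.* Given $\overline A\ni x_m\to x$, choose $y_m\in A$ with $d(x_m,y_m)+|u(x_m)-u(y_m)|<1/m$. Then $u(y_m)\to u(x)$, and so $u(x_m)\to u(x)$. ∎

**Lemma 2.2.** *Let $X$ be a normed (AC) lattice containing $1$, over a finite Borel measure on a metric space. For $0\le h\in X$ and $\varepsilon>0$, there is a lower semicontinuous $h'\ge h$ with $\|h'-h\|_X<\varepsilon$.*

*Proof.* Let $E_j=\{h>j\delta\}$, $j\ge0$. Choose open $O_j\supset E_j$ with $\|\chi_{O_j\setminus E_j}\|_X\le2^{-j}$. Then $h'=\delta\sum_j\chi_{O_j}\ge h$ and $\|h'-h\|_X\le\delta(\|1\|_X+2)$. ∎

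The next lemma is a version of the construction of Davis–Figiel–Johnson–Pełczyński [5]. It lets us treat $L^1$ and quasinormed lattices by weak compactness.

**Lemma 2.3.** *Let $\mu(\mathcal P)<\infty$, let $X$ be (AC), and let $\rho\in X$ satisfy $1\le\rho<\infty$. Then there is a separable reflexive (AC) Banach function lattice $X_0$ that contains $\rho$ and is continuously embedded in $X$.*

*Proof.* Choose $\delta_k>0$ so that $\mu(E)\le\delta_k^2$ implies $\|\rho\chi_E\|_X\le(4c)^{-k}$. The formula

$$\|f\|_k=\inf\{2^{-k}\|f_1\|_{L^\infty}+\delta_k^{-1}\|f_2\|_{L^2}:f=f_1+f_2\}$$

defines an equivalent lattice norm on $L^2$. Put $\|f\|_{X_0}^2=\sum_{k\ge1}\|f/\rho\|_k^2$. Then $X_0$ is isometric to a closed subspace of an $\ell^2$-sum of separable reflexive spaces, so it is separable and reflexive. It is (AC) by dominated convergence in the sum, and $\|\rho\|_{X_0}\le1$.

If $\|f\|_{X_0}<1$, then Chebyshev's inequality shows that $E_k=\{|f|>2^{k+1}\rho\}$ has measure at most $\delta_k^2$. Since $|f|\le4\rho+\sum_{k\ge1}2^{k+2}\rho\chi_{E_k}$ a.e., (2.1) gives $\|f\|_X\le4c(\|\rho\|_X+1)$. ∎

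## 3. The proof of Theorem 1.4

*Proof of (a).* By (1.1), it suffices to show that (E) implies (D). Let $u$ be weakly quasicontinuous. Choose $E_i$ so that $C_X(E_i)\le(2c)^{-i}$ and $u|_{\mathcal P\setminus E_i}$ is continuous. Let $H_j=\bigcup_{i\ge j}E_i$. Then $C_X(H_j)\to0$ by (2.2). By (E), the set $\bigcap_jH_j$ lies in an open set $G$ with $C_X(G)<\varepsilon$.

Fix $j$ with $C_X(H_j)<\varepsilon$ and put $A=\mathcal P\setminus(G\cup H_j)$. If $x\in\overline A$, then $x\notin G$, so $x\notin E_i$ for some $i\ge j$. Thus $u$ is continuous on $A\cup\{x\}\subset\mathcal P\setminus E_i$. By Lemma 2.1, $u|_{\overline A}$ is continuous. The open set $\mathcal P\setminus\overline A\subset G\cup H_j$ has capacity at most $2c^2\varepsilon$. ∎

*Proof of (b).* Let $u\in N^1X$ have an upper gradient $g\in X$. The difference between $u$ and its truncation at the levels $\pm k$ has the weak upper gradient $g\chi_{\{|u|>k\}}$. By (AC), we may therefore assume that $u$ is bounded. Let $\operatorname{osc}(u,x)$ be the limit, as $r\to0$, of the oscillation of $u$ on $B(x,r)$.

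*Claim.* If $\operatorname{osc}(u,x)<\omega$ for all $x$ and $\varepsilon>0$, then there is $u'\in N^1X$ with

$$\|u-u'\|_{N^1X}<\varepsilon,\qquad |u-u'|\le\omega/2,\qquad\operatorname{osc}(u',x)\le\omega/2\ \text{ for all }x.$$

Cover $\mathcal P$ by balls $B_1,B_2,\dots$ such that $|u-a_i|\le\omega/2$ in $3B_i$ for some constants $a_i$. Take Lipschitz functions $\zeta_i$ with $\chi_{B_i}\le\zeta_i\le\chi_{2B_i}$. The functions $\theta_1=\zeta_1$ and $\theta_i=\max_{j\le i}\zeta_j-\max_{j<i}\zeta_j$, $i\ge2$, form a locally finite partition of unity. Each $\theta_i$ is $L_i$-Lipschitz for some $L_i$ and vanishes outside $2B_i$.

By (A), there are open sets $G_i$ and functions $\eta_i$ such that $u|_{\mathcal P\setminus G_i}$ is continuous, $\chi_{G_i}\le\eta_i\le1$, and $\|\eta_i\|_{N^1X}$ is as small as we wish. If $g_i$ is an upper gradient of $\eta_i$, then $f_i=\theta_i\eta_i(u-a_i)$ has the weak upper gradient

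$$\tfrac12\omega(g_i+L_i\eta_i)+\eta_ig.$$

A sequence tending to zero in $X$ has a subsequence tending to zero a.e., by (2.1). Dominated convergence thus allows us to make $\|\eta_ig\|_X$, and hence $\|f_i\|_{N^1X}$, arbitrarily small. By (2.1), we can arrange that $u'=u-\sum_if_i$ satisfies $\|u-u'\|_{N^1X}<\varepsilon$. Clearly $|u-u'|\le\omega/2$.

Now $u'=\sum_i\theta_i(a_i+b_i)$, where $b_i=(1-\eta_i)(u-a_i)$ vanishes on $G_i$. At a point $x\notin G_i$, all cluster values of $b_i$ lie between $0$ and $u(x)-a_i$. Hence $\operatorname{osc}(b_i,x)\le\omega/2$ for all $x\in3B_i$. It follows that $\operatorname{osc}(u',x)\le\sum_i\theta_i(x)\,\omega/2=\omega/2$, which proves the claim.

Apply the claim repeatedly, with $\omega_m=(3/4)^m\omega$ and $\varepsilon_m=(2c)^{-m-1}\varepsilon$, $m\ge0$. The resulting functions converge uniformly to a continuous function. By (2.1), its distance to $u$ in $N^1X$ is at most $2\varepsilon$. ∎

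## 4. Upper gradients on compact subsets

*In this section, $Y$ is a complete separable metric space with a finite Borel measure $\mu$, and $X$ is a separable reflexive (AC) Banach function lattice on $Y$ containing $1$.*

Let $\Gamma(A)$ be the family of all curves in $A\subset Y$. For a Borel function $\sigma\ge0$, call a curve $\gamma$ *$\sigma$-regular* if

$$\sigma(\gamma(0))+\sigma(\gamma(l_\gamma))+\int_\gamma\sigma\,ds<\infty.$$

A curve family is *negligible* if, for some such $\sigma\in X$, it contains no $\sigma$-regular curve. (A modulus that includes the end points in this way appears in Savaré [17].) Countable unions of negligible families are negligible, as one sees by summing small multiples of the functions $\sigma$.

A subset of $[0,l_\gamma]$ is *full* if it has full measure and contains both end points. If $\gamma$ is $\sigma$-regular, then $\{t:\sigma(\gamma(t))<\infty\}$ is full, and all subcurves with end points in this set are $\sigma$-regular.

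A *pair* $q=(v,h)$ consists of a measurable $v:Y\to\mathbf R$ and a Borel $h:Y\to[0,\infty]$, both in $X$. Distances between pairs are taken in $X\times X$. A curve $\gamma$ *breaks* $q$ if

$$|v(\gamma(0))-v(\gamma(l_\gamma))|>\int_\gamma h\,ds.$$

For a curve family $\Gamma$, let $S(\Gamma)$ be the set of pairs $q$ for which the curves in $\Gamma$ that break $q$ form a negligible family.

If $(v,h)\in S(\Gamma(A))$, then there is a Borel $\sigma\ge0$ of arbitrarily small norm such that

$$|v(x)-v(y)|\le\int_\gamma(h+\sigma)\,ds \tag{4.1}$$

for every path $\gamma$ in $A$ whose end points $x,y$ lie outside the null set $\{\sigma=\infty\}$. Indeed, such a path is constant, is $\sigma$-regular, or has $\int_\gamma\sigma\,ds=\infty$.

**Theorem 4.1.** *Let $\mathcal P\subset Y$ be a Borel set. There are compact sets $K_1\subset K_2\subset\dots\subset\mathcal P$ such that every pair $(v,h)\in\bigcap_nS(\Gamma(K_n))$ with $0\le v\le1$ belongs to $S(\Gamma(\mathcal P))$.*

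We need two lemmas. The first is Fuglede's argument [8].

**Lemma 4.2.** *If $\|q_n-q\|\le4^{-n}$, then there is a Borel $\sigma\in X$ such that a $\sigma$-regular curve that breaks no $q_n$ does not break $q$. Consequently, each $S(\Gamma)$ is a closed convex subset of $X\times X$.*

*Proof.* Take a Borel majorant $\sigma\in X$ of $\sum_n2^n(|v_n-v|+|h_n-h|)$ that is infinite wherever $h$ or some $h_n$ is. Then $|v_n-v|\le2^{-n}\sigma$ and $h_n\le h+2^{-n}\sigma$ everywhere. Let $n\to\infty$. Convexity is clear. ∎

**Lemma 4.3.** *Let $W_1\supset W_2\supset\cdots$ be closed sets, with $W_k$ a finite union of sets of diameter at most $2^{-k}$. Let $K=\bigcap_kW_k$. If $q=(v,h)\in S(\Gamma(K))$ and $0\le v\le1$, then $\operatorname{dist}(q,S(\Gamma(W_k)))\to0$.*

*Proof.* The set $K$ is compact, and every sequence $x_k\in W_k$ has a subsequence converging to a point of $K$.

Let $\varepsilon>0$ and take $\sigma$ as in (4.1) for the set $K$, with $\|\sigma\|_X<\varepsilon$. Lemma 2.2 gives a lower semicontinuous $h'\ge h+\sigma+\varepsilon$ with $\|h'-h\|_X\le\varepsilon(2+\|1\|_X)$. By Luzin's theorem, there is a compact $A\subset K\cap\{\sigma<\infty\}$ such that $v|_A$ is continuous and $\|\chi_{K\setminus A}\|_X<\varepsilon$.

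Let $v_k=v$ outside $W_k$. For $x\in W_k$, put

$$v_k(x)=\min\Big\{1,\ \inf_{y,\gamma}\Big(v(y)+\int_\gamma h'\,ds\Big)\Big\},$$

where $y\in A$ and $\gamma$ is a path in $W_k$ from $y$ to $x$. For $t\le1$, the set $\{x\in W_k:v_k(x)<t\}$ is the image of a Borel subset of $C([0,1],W_k)$ under evaluation at $1$. It is therefore Suslin, and $v_k$ is measurable (compare [9]). Concatenation of paths shows that no curve in $W_k$ breaks $(v_k,h')$.

Let $x\in A$. Then $v_k(x)\le v(x)$. Suppose that $v_k(x)<t<v(x)$ for infinitely many $k$. For these $k$ there are paths $\gamma_k$ in $W_k$ from $y_k\in A$ to $x$ with $v(y_k)+\int_{\gamma_k}h'\,ds<t$. Their lengths are at most $1/\varepsilon$. After reparametrization, a subsequence converges uniformly to a path $\gamma$ in $K$ from some $y\in A$ to $x$. Then $v(y)+\int_\gamma h'\,ds\le t<v(x)$, which contradicts (4.1).

Thus $v_k\to v$ on $A$, and also on $Y\setminus K$. Dominated convergence gives $\limsup_k\|v_k-v\|_X\le\varepsilon$. Since $(v_k,h')\in S(\Gamma(W_k))$, the lemma follows. ∎

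We use Martin's theorem [14] in the form given in [11, Theorem 20.5]: *a two-player game of length $\omega$ on a pruned tree over an arbitrary discrete set is determined if its payoff set is Borel.*

The way we sort possible answers into chosen and rejected ones is modelled on measure games such as those in [15]. The final selection of a compact set follows the proof of Choquet's capacitability theorem.

*Proof of Theorem 4.1.* Since $X\times X$ is separable, the intersection of the closed sets $S(\Gamma(K))$, over all compact $K\subset\mathcal P$, equals a countable subintersection. Taking finite unions, we may make the corresponding compact sets increasing. It therefore suffices to fix $q_0=(v,h)$ with $0\le v\le1$ and prove the following alternative:

$$q_0\in S(\Gamma(\mathcal P))\quad\text{or}\quad q_0\notin S(\Gamma(K))\text{ for some compact }K\subset\mathcal P. \tag{4.2}$$

*Step 1. The game.* Fix a countable base of nonempty open subsets of $Y$. For open $U$, let $\mathcal B_k(U)$ consist of the basic sets $V$ with $\overline V\subset U$ and $\operatorname{diam}V\le2^{-k}$. These sets cover $U$.

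A *claim* is an open set $V$ together with a pair $q$. A curve $\gamma$ *respects* $(V,q)$ if there is a full set $T$ such that no subcurve $\gamma|_{[s,t]}$ with $s,t\in T$ and image in $V$ breaks $q$. We note that

$$\text{a curve in }U\text{ that respects }(V,q)\text{ for all }V\in\mathcal B_k(U)\text{ does not break }q. \tag{4.3}$$

To see this, intersect the countably many full sets. Subdivide the curve, at points of the intersection, into pieces each lying in some $V$, and add the resulting inequalities.

The game starts from the claim $(U_0,q_0)$ with $U_0=Y$. Round $k\ge1$ is played as follows.

- Player I presents a countable set $\mathcal C$ of claims $(V,q)$ with $V\in\mathcal B_k(U_{k-1})$. The move is legal if the curves in $U_{k-1}$ that break $q_{k-1}$ and respect every member of $\mathcal C$ form a negligible family.
- Player II selects $(U_k,q_k)\in\mathcal C$. If $\mathcal C$ is empty, II loses, and the play is continued by dummy moves.

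By (4.3), player I always has a legal move. If II never loses at a finite stage, then $\bigcap_k\overline{U_k}$ is a single point, the *outcome*. In that case II wins exactly when the outcome belongs to $\mathcal P$.

Losing at a finite stage is an open condition. On the remaining plays, the outcome is a continuous function of the play. Hence the payoff set is Borel, and one of the players has a winning strategy.

*Step 2. Suppose that I has a winning strategy.* Only countably many positions are consistent with it, because II always has countably many options. Choose one $\sigma\in X$ that witnesses the negligibility of the families in all the moves of I at these positions.

Assume that a $\sigma$-regular curve $\gamma_0\in\Gamma(\mathcal P)$ breaks $q_0$. We describe a play against the strategy. Suppose that $\gamma_{k-1}$ is a $\sigma$-regular curve in $U_{k-1}$ that breaks $q_{k-1}$. It then fails to respect some claim $(U_k,q_k)$ in the next move of I, and II selects that claim. Using the full set $\{\sigma\circ\gamma_{k-1}<\infty\}$, we find a $\sigma$-regular subcurve $\gamma_k$ in $U_k$ that breaks $q_k$.

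The outcome of this play lies on the compact image of $\gamma_0$, and so in $\mathcal P$. Thus II wins, a contradiction. Hence $q_0\in S(\Gamma(\mathcal P))$.

*Step 3. Suppose that II has a winning strategy $\tau$.* Let $\pi$ be a position after $k\ge0$ complete rounds, consistent with $\tau$, and let $(U_\pi,q_\pi)$ be its last claim. Call a claim $(V,q)$ with $V\in\mathcal B_{k+1}(U_\pi)$ *chosen* if $\tau$ selects it in answer to some legal move at $\pi$. Otherwise call it *rejected*. For each chosen claim, fix one such move. The resulting positions are the *successors* of $\pi$.

By separability, there is a countable set $\mathcal D_\pi$ of rejected claims such that, for each $V$, the set $\{q:(V,q)\in\mathcal D_\pi\}$ is dense in $\{q:(V,q)\text{ is rejected}\}$. Let $\Gamma_\pi$ consist of the curves in $U_\pi$ that respect all members of $\mathcal D_\pi$.

The set $\mathcal D_\pi$ is not a legal move, since otherwise the winning strategy $\tau$ would select one of its members. This says precisely that

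$$q_\pi\notin S(\Gamma_\pi). \tag{4.4}$$

Next we show that

$$\bigcap_{\pi'\text{ a successor of }\pi}S(\Gamma_{\pi'})\subset S(\Gamma_\pi). \tag{4.5}$$

Let $q$ belong to the left-hand side. By (4.4), applied to the successors, $(V,q)$ is rejected for every $V\in\mathcal B_{k+1}(U_\pi)$. For each such $V$, choose $(V,q^n)\in\mathcal D_\pi$ with $\|q^n-q\|\le4^{-n}$, and let $\sigma_V$ be given by Lemma 4.2.

A $\sigma_V$-regular curve $\gamma\in\Gamma_\pi$ respects $(V,q)$. For the required full set, intersect $\{\sigma_V\circ\gamma<\infty\}$ with the full sets for the claims $(V,q^n)$. So, apart from a negligible family, the curves in $\Gamma_\pi$ respect all the claims $(V,q)$. By (4.3), they do not break $q$. This proves (4.5).

*Step 4. The compact set.* Let $\pi_0$ be the initial position. By (4.4) and Lemma 4.2, $\operatorname{dist}(q_0,S(\Gamma_{\pi_0}))>\delta$ for some $\delta>0$.

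Closed balls in $X\times X$ are weakly compact. So if an intersection of closed convex sets has distance greater than $\delta$ from $q_0$, then the same is true of a finite subintersection. Starting with $\Lambda_0=\{\pi_0\}$ and using (4.5), we obtain finite sets $\Lambda_k$ of positions such that each member of $\Lambda_{k+1}$ is a successor of a member of $\Lambda_k$, and

$$\operatorname{dist}\Big(q_0,\bigcap_{\pi\in\Lambda_k}S(\Gamma_\pi)\Big)>\delta.$$

Put $W_k=\bigcup_{\pi\in\Lambda_k}\overline{U_\pi}$ and $K=\bigcap_kW_k$. By König's lemma, every point of $K$ is the outcome of a play consistent with $\tau$. Hence the compact set $K$ lies in $\mathcal P$.

Since $\Gamma_\pi\subset\Gamma(W_k)$ for $\pi\in\Lambda_k$, we have $\operatorname{dist}(q_0,S(\Gamma(W_k)))>\delta$ for all $k$. Lemma 4.3 now gives $q_0\notin S(\Gamma(K))$, and (4.2) is proved. ∎

## 5. The proof of Theorem 1.2

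Distances to compact sets are a familiar tool for proving tightness of capacities, see Röckner–Schmuland [16]. Here we use path distances inside the compact sets from Theorem 4.1.

**Proposition 5.1.** *Assume that $\mathcal P$ is Borel in its completion $Y$, that $\mu(\mathcal P)<\infty$, and that $X$ is a separable reflexive (AC) Banach function lattice containing $1$. Then every $u\in N^1X$ is quasicontinuous.*

*Proof.* Extend $\mu$ to $Y$ by $\mu(Y\setminus\mathcal P)=0$. By Lemma 2.2, there is a lower semicontinuous $\rho\ge1$ in $X$ whose restriction to $\mathcal P$ is an upper gradient of $u$. Let $K_n$ be given by Theorem 4.1. Enlarging these sets, we may assume that $\mu(Y\setminus\bigcup_nK_n)=0$.

Let $d_n(x,y)$ be the infimum of $\int_\gamma\rho\,ds$ over paths in $K_n$ from $x$ to $y$, with $\inf\varnothing=\infty$. Then $d_n\ge d_{n+1}\ge d$. By the Arzelà–Ascoli theorem, $d_n$ is lower semicontinuous on $Y\times Y$, and the infimum is attained when it is finite. Put $D=\inf_nd_n$. For compact $F$, the functions $d_n(\cdot,F)$ and $D(\cdot,F)$ are Borel.

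*Step 1. Choice of a closed set.* Fix $\varepsilon>0$. We construct compact sets $F_0\subset F_1\subset\cdots$ and indices $n_0\le n_1\le\cdots$ such that $F_j\subset K_{n_j}$, the restriction $u|_{F_j}$ is finite and continuous, and

$$d_{n_{j+1}}(x,F_j)<2^{-j}\ \text{ for }x\in F_{j+1},\qquad\|\rho\chi_{A_j}\|_X\le4^{-j}\varepsilon. \tag{5.1}$$

Here

$$A_0=Y\setminus F_0,\qquad A_{j+1}=\{D(\cdot,F_j)<2^{-j}\}\setminus F_{j+1}.$$

Luzin's theorem and (AC) give $F_0$ and $n_0$. Suppose that $F_j$ has been chosen. The Borel sets $\{d_n(\cdot,F_j)<2^{-j}\}\subset K_n$ increase to $\{D(\cdot,F_j)<2^{-j}\}$. For large $n=n_{j+1}$, Luzin's theorem gives a compact subset of $\{d_n(\cdot,F_j)<2^{-j}\}$ on which $u$ is continuous and which omits as little of the measure of $\{D(\cdot,F_j)<2^{-j}\}$ as we wish. Its union with $F_j$ serves as $F_{j+1}$.

Let $F$ be the closure of $\bigcup_jF_j$ in $\mathcal P$, and let $G=\mathcal P\setminus F$.

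*Step 2. The open set $G$ has small capacity.* For $j\ge0$, put

$$\psi_j=\min\{1,2^jD(\cdot,F_j)\},\qquad v_j=\min\{\psi_j,1-\psi_{j-1}\},$$

where $\psi_{-1}=0$. Then $0\le v_j\le\chi_{A_j}$, and $2^j\rho$ is an upper gradient of $v_j$ in each $K_n$.

If $\gamma\in\Gamma(K_n)$ and $\int_\gamma\rho\,ds<\infty$, then $v_j\circ\gamma$ is absolutely continuous, and its derivative vanishes a.e. on its zero set. So $\gamma$ does not break $(v_j,2^j\rho\chi_{A_j})$. Let

$$v=\min\Big\{1,2\sum_{j\ge0}v_j\Big\},\qquad h=2\sum_{j\ge0}2^j\rho\chi_{A_j}.$$

Then $\|v\|_X\le\|h\|_X\le4\varepsilon$, and $(v,h)\in S(\Gamma(K_n))$ for every $n$. By Theorem 4.1, $(v,h)\in S(\Gamma(\mathcal P))$.

If $x\in G$, then $\psi_j(x)=1$ for all large $j$, because $D\ge d$. For the first $j$ with $\psi_j(x)\ge\frac12$, we have $v_j(x)\ge\frac12$. Thus $v=1$ on $G$.

Take $\sigma$ as in (4.1) for the set $\mathcal P$, with $\|\sigma\|_X\le\varepsilon$, and let $Z=\{\sigma=\infty\}$. For $x\in\mathcal P$, define

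$$w(x)=\min\Big\{1,\ \inf_{y,\gamma}\Big(v(y)+\int_\gamma(h+\sigma)\,ds\Big)\Big\},$$

where $y\in\mathcal P\setminus Z$ and $\gamma$ is a path in $\mathcal P$ from $y$ to $x$. By (4.1), $w=v$ outside $Z$, so $w$ is measurable. Moreover, $h+\sigma$ is an upper gradient of $w$.

If $x\in G\cap Z$, then every competing path with finite integral is nonconstant and passes through a point $z\in G\setminus Z$. By (4.1), its contribution to the infimum is at least $v(z)=1$. Hence $w=1$ on all of $G$, and

$$C_X(G)\le\|w\|_X+\|h+\sigma\|_X\le9\varepsilon.$$

*Step 3. The restriction $u|_F$ is continuous.* Let $x_m\in\bigcup_jF_j$ converge to $x\in F$. By Lemma 2.1, it suffices to show that $u(x)$ is finite and that $u(x_m)\to u(x)$ along a subsequence.

By (5.1), there are points $x_m^j\in F_j$, equal to $x_m$ for large $j$, with $d_{n_{j+1}}(x_m^j,x_m^{j+1})\le2^{-j}$. It follows that

$$d(x_m,x_m^j)\le2^{1-j},\qquad|u(x_m)-u(x_m^j)|\le2^{1-j}.$$

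Passing to a diagonal subsequence, we may assume that $x_m^j\to y^j\in F_j$ for every $j$. Then $d(x,y^j)\le2^{1-j}$. By lower semicontinuity, $d_{n_{j+1}}(y^j,y^{j+1})\le2^{-j}$.

Concatenate minimizing paths from $y^i$ to $y^{i+1}$, $i\ge j$, and add the end point $x$. Since $\rho\ge1$ and $x\in\mathcal P$, this gives a path in $\mathcal P$ from $y^j$ to $x$ with $\int\rho\,ds\le2^{1-j}$. Hence $u(x)$ is finite and $|u(x)-u(y^j)|\le2^{1-j}$. As $u|_{F_j}$ is continuous,

$$\limsup_{m\to\infty}|u(x_m)-u(x)|\le2^{2-j}.$$

Letting $j\to\infty$ completes the proof. ∎

*Proof of Theorem 1.2.* Let $u\in N^1X$ have an upper gradient $g\in X$. Cover $\mathcal P$ by countably many balls $B$ with $\chi_{3B}\in X$, and fix one of them. The space $\Omega=3B$ has finite measure and is Borel in its completion.

Apply Lemma 2.3 on $\Omega$ with $\rho=1+|u|+g$, redefined to be $1$ where it is infinite. Then $u\in N^1X_0(\Omega)$. By Proposition 5.1 and the embedding $X_0\subset X(\Omega)$, there are an open $G\subset\Omega$ and a function $w\ge\chi_G$ such that $u|_{\Omega\setminus G}$ is continuous and $\|w\|_{N^1X(\Omega)}$ is arbitrarily small.

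Multiply $w$ by a fixed Lipschitz function $\zeta$ with $\chi_B\le\zeta\le\chi_{2B}$, and extend the product by zero. The product rule shows that $C_X(G\cap B)$ is arbitrarily small. Taking the union of the sets $G\cap B$ over the cover and using (2.2), we obtain (A). The remaining conclusions follow from (1.1) and Theorem 1.4(b). ∎

## 6. A set of full measure in the plane

**Example 6.1.** Let $V\subset\mathbf R$ contain exactly one point from each coset of $\mathbf Q=\{r_1,r_2,\dots\}$. Put $T_k=\bigcup_{j\ge k}(V+r_j)$. These sets decrease and have empty intersection.

Every measurable set $A$ disjoint from $T_k$ is null. To see this, assume that $A$ is bounded. It meets each coset in fewer than $k$ points. So the infinitely many translates $A+r$, $r\in\mathbf Q\cap[0,1]$, have bounded overlap inside a bounded interval, which forces $A$ to be null.

Let $J=(0,1)\setminus\mathbf Q$. For $k\ge2$, choose a Cantor set $M_k\subset(\frac1{k+1},\frac1k)$ of zero length. Choose also a set $N_k\subset J\times M_k$ whose first projection is $J\setminus T_k$, for instance $(J\setminus T_k)\times M_k$. Define

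$$\mathcal P=(J\times[0,2])\setminus\bigcup_{k\ge2}\big(N_k\cup(N_k+(0,1))\big).$$

This set has full measure in $[0,1]\times[0,2]$.

All curves in $\mathcal P$ are vertical. Each $x\in J$ lies outside $T_k$ for all large $k$. Hence no curve meets $E=J\times\{0\}$, and no curve joins $H=\mathcal P\cap\{t\le1\}$ to $\mathcal P\setminus H$. Thus $0$ is an upper gradient of both $\chi_E$ and $\chi_H$. On the other hand,

$$\{x\}\times I_k\subset\mathcal P\ \text{ for }x\in J\cap T_k,\qquad\text{where } I_k=[\tfrac1k,1]\cup[1+\tfrac1k,2].$$

*Proof of Theorem 1.1.* Let $\mathcal P$ be as in Example 6.1. We have $\chi_H\in N^1X$, $C_X(E)=0$ and $C_{L^1}\le c_XC_X$.

Let $w\in L^1(\mathcal P)$ have an upper gradient $g\in L^1(\mathcal P)$. Put $m(x)=\int_0^2(|w|+g)(x,t)\,dt$, which is defined for a.e. $x\in J$. Both components of $I_k$ have length at least $\frac12$. So, wherever $m(x)$ is defined,

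$$|w(x,t)|\le2m(x)\quad\text{for }x\in J\cap T_k\text{ and all }t\in I_k. \tag{6.1}$$

By Fubini's theorem, the set of $x$ for which $|w(x,\cdot)|>2m(x)$ on a subset of $I_k$ of positive length is measurable. By (6.1) and the property of $T_k$ proved above, it is null. Letting $k\to\infty$ gives

$$\operatorname*{ess\,sup}_{0<t<2}|w(x,t)|\le2m(x)\quad\text{for a.e. }x\in J. \tag{6.2}$$

If $w\ge1$ on an open neighbourhood of $E$, then (6.2) yields $m\ge\frac12$ a.e. Every such neighbourhood therefore has $C_X$-capacity at least $1/(2c_X)$, and (E) fails.

Now let $A\subset\mathcal P$ satisfy $C_X(A)<1/(2c_X)$. Choose $w\ge1$ on $A$, and $g$, so that $\int_Jm\,dx<\frac12$. The set where $2m<1$ and (6.2) holds has positive measure, so it contains some $x\in T_2$. By (6.1), $(x,1)\notin A$. By (6.2), $(x,t)\in\mathcal P\setminus A$ for a.e. $t\in(1,2)$. Hence $\chi_H|_{\mathcal P\setminus A}$ is discontinuous at $(x,1)$, and (G) fails. By (1.1), all of (A)–(G) fail.

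Finally, assume the axiom of constructibility. By Gödel's theorem, $\mathbf R$ has a $\mathbf\Sigma^1_2$ well-ordering (see [10, Chapter 25]). The least elements of the cosets of $\mathbf Q$ then form a $\mathbf\Sigma^1_2$ set $V$. Thus $J\setminus T_k=J\cap\bigcup_{j<k}(V+r_j)$ is $\mathbf\Sigma^1_2$, and so it is the projection of a coanalytic set $N_k\subset J\times M_k$. With this choice, $\mathcal P$ is Suslin. ∎

## 7. An example with a Poincaré inequality

In this section, *line* means a line in $\mathbf R^3$ parallel to a coordinate axis. Its two constant coordinates are its *parameters*. Let $\mathfrak c$ be the cardinality of $\mathbf R$.

**Lemma 7.1.** *Let $\mathcal F$ be a family of fewer than $\mathfrak c$ lines, no two of which share a parameter value. A continuum $K$ covered by $\mathcal F$ lies in one of these lines.*

*Proof.* The lines are pairwise disjoint. By Sierpiński's theorem [6, Theorem 6.1.27], a continuum is not a countable union of two or more nonempty disjoint closed sets. So it suffices to show that $K$ meets only countably many of the lines.

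Suppose not. Let $K'$ be the compact set of those points of $K$ all of whose relative neighbourhoods meet uncountably many members of $\mathcal F$. By the Lindelöf property, $K\setminus K'$ meets only countably many. So $K'\ne\varnothing$, and every nonempty relatively open subset of $K'$ meets uncountably many.

Such a subset contains two points on distinct parallel members of $\mathcal F$, and these points differ in at least two coordinates. This is an open condition on pairs of points. The usual Cantor scheme therefore produces $\mathfrak c$ points of $K'$, no two on a common line. This is a contradiction. ∎

**Example 7.2.** Let $Q=[0,1]^3$ and $Q_k=[0,1]^2\times[\frac1k,1]$, $k\ge2$. An *$(i,k)$-segment* is a nonempty intersection of $Q_k$ with a line parallel to the $i$th axis. The parameters of these segments fill a rectangle $R_{i,k}$.

List all triples $(i,k,A)$, with $A\subset R_{i,k}$ compact and of positive area, as $(i_\alpha,k_\alpha,A_\alpha)$, $\alpha<\mathfrak c$. List all nondegenerate continua in $Q\cap\{x_3>0\}$ as $K_\alpha$, $\alpha<\mathfrak c$. At stage $\alpha$ of a transfinite recursion, do the following.

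1. Select an $(i_\alpha,k_\alpha)$-segment $s_\alpha$ with parameter pair in $A_\alpha$. Its parameters must avoid the parameters of all earlier segments and the coordinates of all earlier forbidden points. Fewer than $\mathfrak c$ values are excluded, so this is possible by Fubini's theorem.
2. If $K_\alpha$ is not contained in a single $s_\beta$, $\beta\le\alpha$, declare one point of $K_\alpha\setminus\bigcup_{\beta\le\alpha}s_\beta$ to be *forbidden*. Such a point exists by Lemma 7.1.

Let $M\subset[0,1]$ be a Cantor set of positive length, and put

$$E=M\times M\times\{0\},\qquad\mathcal P=E\cup\bigcup_{\alpha<\mathfrak c}s_\alpha.$$

No forbidden point belongs to $\mathcal P$. Hence every continuum in $\mathcal P\setminus E$ lies in a single segment. The segments are disjoint and compact, and $E$ is closed and totally disconnected. It follows that no curve in $\mathcal P$ meets $E$.

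Every compact subset of $Q$ of positive volume meets a selected vertical segment. Therefore $\mu(A\cap\mathcal P)=\mathcal L^3(A)$, for Borel $A\subset Q$, defines a Borel measure on $\mathcal P$. We take its completion, which is Ahlfors 3-regular.

*Proof of Theorem 1.3.* Let $\mathcal P$ be as in Example 7.2. Let $B$ be an open Euclidean ball centred in $\mathcal P$, and let $\Omega=B\cap(0,1)^3$. Suppose that $u$ and its upper gradient $g$ are integrable on $B\cap\mathcal P$. Choose Borel functions $\bar u,\bar g$ and a Borel null set $Z\subset Q$ such that $\bar g=g$ on $B\cap\mathcal P$ and $\bar u=u$ on $(B\cap\mathcal P)\setminus Z$.

Fix $(i,k)$. Consider the $(i,k)$-segments $s$ that meet $Z$ in zero length, but for which

$$|\bar u(x)-\bar u(y)|\le\int_{[x,y]}\bar g\,ds$$

fails on a set of pairs $x,y\in s\cap\Omega$ of positive measure. Their parameters form a measurable set. It contains the parameters of no selected $(i,k)$-segment, so it is null by the choice in item 1. Letting $k\to\infty$, we conclude that

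$$\bar u\in W^{1,1}(\Omega)\quad\text{and}\quad|\partial_i\bar u|\le\bar g\ \text{ a.e.},\quad i=1,2,3. \tag{7.1}$$

The set $\Omega$ is convex, with volume comparable to $(\operatorname{diam}\Omega)^3$. The Euclidean Poincaré inequality and (7.1) thus give the 1-Poincaré inequality on $\mathcal P$.

Let $u\in N^{1,p}(\mathcal P)$. By (7.1), $\bar u\in W^{1,p}((0,1)^3)$. If $p<\infty$, approximate $\bar u$ in $W^{1,p}$ by functions smooth on $Q$. Their restrictions form a Cauchy sequence in $N^{1,p}(\mathcal P)$, whose limit equals $u$ a.e. and hence q.e. If $p=\infty$, then $u$ agrees a.e., and hence q.e., with a Lipschitz function. So Lipschitz functions are dense. This implies (F) and (G), by [13, Proposition 4.5] (see also [3, Theorem 1.6]).

Finally, $C_{L^p}(E)=0$, since $\mu(E)=0$ and no curve meets $E$. Suppose that $w\in N^{1,p}(\mathcal P)$ and $w\ge1$ on an open neighbourhood of the compact set $E$. Then $\bar w\ge1$ a.e. in $M\times M\times(0,\delta)$ for some $\delta>0$. Integrating along vertical lines and using (7.1) and $\mu(\mathcal P)=1$, we get

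$$\|w\|_{N^{1,p}}\ge\|w\|_{N^{1,1}}\ge\int_{M\times M\times(0,1)}(|\bar w|+|\partial_3\bar w|)\,dx\ge\mathcal L^1(M)^2>0.$$

Hence (E) fails, and so do (A)–(D), by (1.1). ∎

## References

1. A. Björn and J. Björn, Poincaré inequalities and Newtonian Sobolev functions on noncomplete metric spaces, *J. Differential Equations* **266** (2019), 44–69.
2. A. Björn and J. Björn, Quasicontinuity of $N^{1,\infty}$ functions and the Vitali–Carathéodory property on general metric spaces, arXiv:2605.22674.
3. A. Björn, J. Björn and L. Malý, Non-quasicontinuous Newtonian functions and outer capacities based on Banach function spaces, arXiv:2503.21665.
4. A. Björn, J. Björn and N. Shanmugalingam, Quasicontinuity of Newton–Sobolev functions and density of Lipschitz functions on metric spaces, *Houston J. Math.* **34** (2008), 1197–1211.
5. W. J. Davis, T. Figiel, W. B. Johnson and A. Pełczyński, Factoring weakly compact operators, *J. Funct. Anal.* **17** (1974), 311–327.
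6. R. Engelking, *General Topology*, Heldermann, Berlin, 1989.
7. S. Eriksson-Bique and P. Poggi-Corradini, Density of continuous functions in Sobolev spaces with applications to capacity, arXiv:2303.00649.
8. B. Fuglede, Extremal length and functional completion, *Acta Math.* **98** (1957), 171–219.
9. E. Järvenpää, M. Järvenpää, K. Rogovin, S. Rogovin and N. Shanmugalingam, Measurability of equivalence classes and MEC$_p$-property in metric spaces, *Rev. Mat. Iberoam.* **23** (2007), 811–830.
10. T. Jech, *Set Theory*, 3rd ed., Springer, Berlin, 2003.
11. A. S. Kechris, *Classical Descriptive Set Theory*, Springer, New York, 1995.
12. L. Malý, Newtonian spaces based on quasi-Banach function lattices, arXiv:1210.1442.
13. L. Malý, Fine properties of Newtonian functions and the Sobolev capacity on metric measure spaces, *Rev. Mat. Iberoam.* **32** (2016), 219–255.
14. D. A. Martin, Borel determinacy, *Ann. of Math.* **102** (1975), 363–371.
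15. D. A. Martin, The determinacy of Blackwell games, *J. Symbolic Logic* **63** (1998), 1565–1581.
16. M. Röckner and B. Schmuland, Tightness of general $C_{1,p}$ capacities on Banach space, *J. Funct. Anal.* **108** (1992), 1–12.
17. G. Savaré, Sobolev spaces in extended metric-measure spaces, in *New Trends on Analysis and Geometry in Metric Spaces*, Lecture Notes in Math. **2296**, Springer, 2022.
18. N. Shanmugalingam, Newtonian spaces: an extension of Sobolev spaces to metric measure spaces, *Rev. Mat. Iberoam.* **16** (2000), 243–279.
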